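# Farber's approximation theorem from the divergence of the harmonic series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Farber's arithmetic approximation theorem for $L^2$-invariants, with all three conclusions: convergence of Betti numbers, the logarithmic bound on the spectral density, and determinant class. The proof uses neither weak convergence of measures nor polynomial approximation. One of Farber's hypotheses is not needed. Another has an ambiguous order of quantifiers. We prove the theorem in the reading that Farber's proof uses, and show that in the other reading all three conclusions are false.

## 1. The theorem

Let $X$ be a finite connected CW complex with fundamental group $\pi$. Write the boundary maps of its universal cover as matrices $\partial_i$ over $\mathbb Z\pi$, and put $\Delta_i=\partial_i^*\partial_i+\partial_{i+1}\partial_{i+1}^*$.

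Let $\mathcal N$ be a von Neumann algebra with a normal tracial state $\tau$, not necessarily faithful. Let $\rho:\pi\to U(\mathcal N)$ be a homomorphism. Representations are applied to matrices entrywise, and $\tau$ is extended to matrices by summing over the diagonal. In Farber's language [F], $\mathcal N$ is the endomorphism algebra of an object $\mathcal M$ of dimension one in a von Neumann category.

The projective part of the extended homology $\mathcal H_i(X,\mathcal M)$ is
$$\ker\rho(\partial_i)\big/\,\overline{\operatorname{im}\rho(\partial_{i+1})}\;\cong\;\ker\rho(\Delta_i).$$
The torsion part is $\rho(\partial_{i+1})$, regarded as a map into the closure of its image. So the von Neumann dimension and the spectral density function $F_i$ are given by
$$b_i(X;\rho)=\tau\big(1_{\{0\}}(\rho(\Delta_i))\big),\qquad F_i(\lambda)-F_i(0)=\tau\big(1_{(0,\lambda^2]}(\rho(\partial_{i+1}^*\partial_{i+1}))\big).$$

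Let $\rho_k:\pi\to U(V_k)$ be unitary representations of finite dimensions $d_k\ge1$, with characters $\chi_k$. We assume the following.

* **(H1) Convergence.** $\chi_k(g)/d_k\to\tau(\rho(g))$ for every $g\in\pi$.
* **(H2) Integrality.** $V_k\cong W_k\otimes_{E_k}\mathbb C$, where $W_k$ is a representation over a number field $E_k\subset\mathbb C$ of degree at most $h$, with $h$ independent of $k$. The space $W_k$ is spanned by a $\pi$-invariant finitely generated module $L_k$ over the integers of $E_k$.
* **(H3) Bounded conjugates.** There are $k_0$ and a function $N:\pi\to[0,\infty)$ with $N(gg')\le N(g)N(g')$ such that
$$|\sigma(\chi_k(g))|\le d_kN(g)$$
for all $k\ge k_0$, all $g\in\pi$ and all embeddings $\sigma:E_k\to\mathbb C$.

**Theorem 1** (Farber [F, Theorem 9.2]). *Under (H1)–(H3), the following hold for every $i$.*

1. $\dim H_i(X;V_k)/d_k\to b_i(X;\rho)$.
2. *There is $C>0$ such that $F_i(\lambda)-F_i(0)\le C/(-\log\lambda)$ for $0<\lambda<1$.*
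3. *The torsion part of $\mathcal H_i(X,\mathcal M)$ is of determinant class, that is, $\int_{0+}^\infty\log\lambda\,dF_i(\lambda)>-\infty$.*

In [F, §9.1], (H1) is condition A, (H2) is part of conditions B, C and E, and (H3) is condition F. We do not need the arithmetic assumptions on the Hermitian forms. In particular, condition D on dual lattices is dropped.

Condition F is stated "for any group element $g$" and "for all sufficiently large $k$", which could allow $k_0$ to depend on $g$. Farber's proof uses the uniform reading (H3): his estimate (12-34) applies the bound, for one fixed $k$, to all powers of a matrix. This reading is forced, because Section 4 shows that the theorem is false if $k_0$ may depend on $g$.

## 2. Earlier proofs and what is new

Lück [L1] proved the approximation theorem for towers of finite normal covers. His key observation, which we also use, is that the product of the nonzero eigenvalues of an integer matrix is a nonzero integer. Schick [S] brought out the general role of determinant bounds.

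The simplest proof of Lück's theorem that I know is the measure-theoretic one in Kionke's notes [K1], credited there to Sauer. Versions with algebraic coefficients appear in [DLMSY], [T] and [K2]. In those settings the Galois conjugate representations are still unitary, so operator norms control the conjugate eigenvalues. Hypothesis (H3) bounds only traces, and the only proof I know at that generality is Farber's.

The proof below simplifies both halves of the argument.

**The limit.** The proof in [K1] obtains weak convergence of spectral measures from Weierstrass's theorem. It then proves a uniform bound on the mass near zero, and combines this bound with the Portmanteau inequalities for open and for closed sets. Determinant class takes a further semicontinuity argument. We replace all of these steps by one inequality,
$$\sum_{m\ge1}\frac{|p_m-b'|}{m}\le c .$$
Here $b'$ is any limit point of the normalized Betti numbers, and $p_m$ is a sequence of traces tending to the von Neumann dimension. The divergence of the harmonic series identifies $b'$. The same inequality is then the determinant class assertion. This shortens the proof even in Lück's original case.

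**The arithmetic.** Farber uses dual lattices, localization at each prime, Newton's identities and binomial estimates. We regard $L_k$ as an abelian group, and bound all conjugate eigenvalues by locating the poles of a rational function.

The individual ingredients are known. The traces $p_m$ form Lück's *characteristic sequence*, and he expresses the determinant as a series in them [L2, 3.171–3.172]. Lyons [Ly] uses such a series to count spanning trees. Löh and Uschold [LU] use characteristic sequences for computability results and for a quantitative approximation theorem, whose proof takes the logarithmic spectral bound as an input. Summing over Galois conjugates is also standard; see [T].

What is new, to my knowledge, is the use of the series as the entire limiting argument, the short treatment of (H3), and the counterexample in Section 4. No result from these papers is used in the proof.

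## 3. Proof of Theorem 1

Discard the terms with $k<k_0$. Replace $N$ by $\max(1,N)$, which is still submultiplicative.

Let $A$ be $\Delta_i$ or $\partial_{i+1}^*\partial_{i+1}$. Write it as a finite sum $A=\sum_gA_g\,g$ with integer $a\times a$ matrices $A_g$. With $\|\cdot\|$ the operator norm, put
$$K=2+\sum_g\|A_g\|N(g),\qquad c=ah\log K .$$
In every unitary representation, $A$ acts as a positive operator of norm at most $K$. Let $\mu(S)=\tau(1_S(\rho(A)))$. This is a finite measure on $[0,K]$ because $\tau$ is normal. Put
$$b=\mu(\{0\}),\qquad b_k=\frac{\dim\ker\rho_k(A)}{d_k}\in[0,a].$$

### Step 1. An estimate for fixed $k$

The abelian group $L_k$ is free of rank at most $hd_k$, and
$$L_k\otimes_{\mathbb Z}\mathbb C=W_k\otimes_{\mathbb Q}\mathbb C=\bigoplus_\sigma W_k\otimes_{E_k,\sigma}\mathbb C .$$
So $A$ acts on $L_k^a$ by an integer matrix $B$, which over $\mathbb C$ has $\rho_k(A)$ as a direct summand. Also $|\operatorname{Tr}(g\mid L_k)|\le hd_kN(g)$ by (H3). Hence
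$$|\operatorname{Tr}B^m|=\Big|\sum_{g_1,\dots,g_m}\operatorname{Tr}(A_{g_1}\cdots A_{g_m})\operatorname{Tr}(g_1\cdots g_m\mid L_k)\Big|\le ahd_kK^m .$$

Let $\beta_1,\dots,\beta_r$ be the nonzero eigenvalues of $B$, with algebraic multiplicity, so that $r\le ahd_k$. Near $z=0$,
$$\sum_{m\ge1}\operatorname{Tr}(B^m)z^m=\sum_j\frac{\beta_jz}{1-\beta_jz}.$$
The left side converges for $|z|<1/K$, and the right side has a pole at every $1/\beta_j$. Thus $|\beta_j|\le K$, and each $\log(K/|\beta_j|)$ is nonnegative.

Up to sign, $\prod_j\beta_j$ is the lowest nonzero coefficient of the characteristic polynomial of $B$. So $\prod_j|\beta_j|\ge1$. Letting $t$ run over the nonzero eigenvalues of $\rho_k(A)$, with multiplicity, we obtain
$$\sum_t\log\frac Kt\;\le\;\sum_j\log\frac K{|\beta_j|}\;\le\; r\log K\;\le\; c\,d_k. \tag{1}$$

### Step 2. The limit

For $m\ge1$ put
$$p_{k,m}=\frac1{d_k}\operatorname{Tr}\rho_k\big((1-A/K)^m\big)=b_k+\frac1{d_k}\sum_t(1-t/K)^m,$$
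$$p_m=\tau\Big(\rho\big((1-A/K)^m\big)\Big)=b+\int_{(0,K]}(1-t/K)^m\,d\mu(t).$$
For fixed $m$, the number $p_{k,m}$ is a fixed finite linear combination of values $\chi_k(g)/d_k$. So $p_{k,m}\to p_m$ as $k\to\infty$, by (H1). By dominated convergence, $p_m\to b$ as $m\to\infty$.

For $0<t\le K$ we have the series of nonnegative terms
$$\log\frac Kt=\sum_{m\ge1}\frac{(1-t/K)^m}{m}.\tag{2}$$
Therefore (1) says that
$$\sum_{m\ge1}\frac{|p_{k,m}-b_k|}{m}\le c.\tag{3}$$

Let $b'$ be any limit point of the bounded sequence $(b_k)$. Pass to the limit, along a subsequence with $b_k\to b'$, in each finite partial sum of (3). This gives
$$\sum_{m\ge1}\frac{|p_m-b'|}{m}\le c.\tag{4}$$
The numerators tend to $|b-b'|$ and the harmonic series diverges, so $b'=b$. Thus $b_k\to b$. By (2) and monotone convergence, (4) now reads
$$\int_{(0,K]}\log\frac Kt\,d\mu(t)\le c.\tag{5}$$

### The three conclusions

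Take $A=\Delta_i$. Since $H_i(X;V_k)\cong\ker\rho_k(\Delta_i)$, the convergence $b_k\to b$ is assertion 1.

Take $A=\partial_{i+1}^*\partial_{i+1}$ and $0<\lambda<1$. The integrand in (5) is nonnegative, and is at least $-2\log\lambda$ on $(0,\lambda^2]$. Hence
$$F_i(\lambda)-F_i(0)=\mu\big((0,\lambda^2]\big)\le\frac{c}{-2\log\lambda},$$
which is assertion 2. Finally, (5) and $K\ge1$ give assertion 3:
$$\int_{0+}^\infty\log\lambda\,dF_i(\lambda)=\frac12\int_{(0,K]}\log t\,d\mu(t)\ge-\frac c2 .\qquad\blacksquare$$

**Remark.** The proof also gives an error bound. The sequences $p_{k,m}-b_k$ and $p_m-b$ are nonnegative and nonincreasing in $m$. By (3) and (4), both lie in $[0,\,c/\log(m+1)]$. So for every $m\ge1$,
$$|b_k-b|\le|p_{k,m}-p_m|+\frac{c}{\log(m+1)} .$$
The first term on the right involves only finitely many character values. Compare [LU, Proposition 6.6] for normal towers.

## 4. The bound in (H3) must be uniform

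This section is not used in the proof above. It shows that the other reading of Farber's condition F gives a false statement.

**Theorem 2.** *For $X=S^1$ there are $\rho$ and $(\rho_k)$ with the following properties.*

* *Farber's conditions A–E hold. More precisely, (H1) holds and all the $\rho_k$ are given by unitary matrices over the ring of integers $\mathfrak o$ of one conjugation-invariant number field. So they preserve the self-dual lattices $\mathfrak o^{d_k}$.*
* *For each $g$ there is $k_0(g)$ such that $|\sigma(\chi_k(g))|\le d_k$ for all $\sigma$ and all $k\ge k_0(g)$.*
* *All three conclusions of Theorem 1 fail for $i=0$.*

As in [F, §§10.3–10.4], we start from an algebraic integer on the unit circle that is not a root of unity. The additional idea is that summands of negligible relative dimension can make any finite list of character values rational.

**Proof.** Choose $u$ with $u+u^{-1}=1-\sqrt2$. Then $|u|=1$, and $u$ and $\bar u=u^{-1}$ are integers of the field $\mathbb Q(u)$. Write
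$$u^n+u^{-n}=x_n+y_n\sqrt2,\qquad x_n,y_n\in\mathbb Z .$$
Changing the sign of $\sqrt2$ gives $x_n-y_n\sqrt2=v^n+v^{-n}$, where $v>1$ satisfies $v+v^{-1}=1+\sqrt2$. Hence $y_n\to-\infty$. In particular $u$ is not a root of unity, and its positive powers are dense in the unit circle.

*Blocks.* For $m,n\ge1$ and $w=\pm u^n$, let $C_m(w)$ be the unitary matrix
$$e_1\mapsto e_2\mapsto\dots\mapsto e_m\mapsto we_1 .$$
Put $S_m(w)=C_m(w)\oplus C_m(\bar w)$. Then
$$\operatorname{Tr}S_m(w)^j=\begin{cases}m\,(w^{j/m}+\bar w^{\,j/m})&\text{if } m\mid j,\\0&\text{otherwise.}\end{cases}$$
Call a finite direct sum of such blocks *admissible*. All powers of an admissible matrix have trace in $\mathbb Z[\sqrt2]$. An admissible matrix never has eigenvalue $1$, because $C_m(w)^m=wI$ and $w\ne1$.

*Correcting one trace.* Suppose that $U$ is admissible, that $\operatorname{Tr}U^j\in\mathbb Z$ for $1\le j<m$, and that $\operatorname{Tr}U^m=x+y\sqrt2$ with $y\neq0$. For $n$ so large that $y_n<0$, put
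$$U'=U^{\oplus m|y_n|}\oplus S_m\big(\operatorname{sgn}(y)\,u^n\big)^{\oplus|y|}.$$
The traces of the powers $1\le j<m$ remain integers. The coefficient of $\sqrt2$ in $\operatorname{Tr}(U')^m$ is $my|y_n|+myy_n=0$, so this trace is an integer too.

The added blocks have total size $2m|y|$, independent of $n$, while the number of copies of $U$ tends to infinity. So the normalized eigenvalue distribution of $U'$ tends to that of $U$ in total variation as $n\to\infty$.

*The representations.* For $j\ge1$ choose $z_j$ on the unit circle with $|z_j-1|=\lambda_j:=\exp(-4^j)$. Define the probability measure
$$\nu=\tfrac12\delta_1+\sum_{j\ge1}2^{-j-2}(\delta_{z_j}+\delta_{\bar z_j}).$$
Let $\mathcal N=L^\infty(\nu)$, acting on $\mathcal M=L^2(\nu)$, with $\tau(f)=\int f\,d\nu$. Let $\rho$ send a generator $\gamma$ of $\pi=\mathbb Z$ to the function $z$.

The measure $\nu$ is invariant under complex conjugation, and the powers of $u$ are dense. So there is a sequence of direct sums of blocks $S_1(u^n)$ whose normalized eigenvalue distributions converge weakly to $\nu$. In its $k$-th member, correct the traces for $m=1,\dots,k$ in turn, changing the distribution by at most $1/k$ in total. Call the result $U_k$, and set $\rho_k(\gamma)=U_k$.

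The distributions still converge to $\nu$, so (H1) holds and the first property follows. For $k\ge|j|$, the number $\chi_k(\gamma^j)$ is a rational integer of modulus at most $d_k$. Every $\sigma$ fixes it, which gives the second property.

*Failure of the conclusions.* Give $S^1$ one vertex and one edge, so that $\partial_1=\gamma-1$. Then
$$H_0(X;V_k)=\operatorname{coker}(U_k-1)=0\quad\text{for all }k,\qquad b_0(X;\rho)=\nu(\{1\})=\tfrac12 .$$
So assertion 1 fails. The function $F_0$ has a jump of size $2^{-j-1}$ at $\lambda_j$, and
$$2^{-j-1}(-\log\lambda_j)=2^{j-1}\longrightarrow\infty .$$
So assertions 2 and 3 fail as well. $\blacksquare$

**Farber's corollaries.** In the deductions of Theorems 0.3, 0.5 and 9.6 of [F] from the main theorem, condition F holds uniformly, so these follow from Theorem 1 as before.

The deduction of Theorem 0.4, in [F, §9.4], checks condition F only with $k_0$ depending on $g$. By Theorem 2 that check is not sufficient. The deduction is valid when the Galois conjugates of the given representations are also unitary, since (H3) then holds with $N=1$. This covers unitary matrices over totally real or CM fields. I make no claim about that corollary in the remaining cases.
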